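# Differential NNLO predictions at the cost of a total cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Per mille predictions for hadron colliders are needed in many histogram bins and for hundreds of parton distribution functions (PDFs). Correlated sampling and interpolation grids share each matrix-element evaluation among the PDFs, but not among the bins. We show how to share it among both, by integrating every event over longitudinal boosts and rescalings. This covers rapidity distributions in any process and, when the QCD amplitudes are massless, distributions in a rapidity and a mass scale. We prove that such a distribution then needs no more evaluations than a total cross section, however fine the binning. Conventional filling with independent points needs a number that grows at least linearly with the number of bins, for every sampling density. We also give an algorithm with no interpolation bias whose cost per event is independent of the numbers of bins and of PDF members. The results are analytic and have not been implemented.

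## 1 Introduction

Measurements of $W$, $Z$ and jet production at the LHC constrain the proton through finely binned distributions in rapidity, invariant mass and transverse momentum. To match them, a next-to-next-to-leading order (NNLO) prediction must reach per mille numerical accuracy in every bin and for every PDF member under study.

Campbell and Neumann made such studies practical in MCFM-9.0 [1]. They evaluate several jettiness cutoffs [2] and $P=371$ PDF members at each phase-space point. For $N$ points the run time is $N(T+P\,T_{\rm PDF})$, where $T$ is the time spent on the matrix elements. Interpolation grids [3] remove the factor $P$ at the price of a small interpolation bias. They are now available at NNLO for jets [4] and for Drell–Yan measurements with up to 132 bins, where the Monte Carlo error dominates the interpolation error [5]. Stored events offer similar flexibility [6], and projection-to-Born methods have reduced the cutoff dependence [7].

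In all of these approaches a point contributes only to the few bins in which its event and counter-events fall. Here we remove this restriction. The table compares the costs for $B$ bins of equal cross section at relative accuracy $\varepsilon$, when a conventional point reaches at most $m$ bins.

| Method | Points needed | Time per point | Interpolation bias |
|---|---|---|---|
| Correlated PDFs [1] | $\ge (B/m-1)/\varepsilon^2$ | $T+P\,T_{\rm PDF}$ | none |
| Grids [3–5] | $\ge (B/m-1)/\varepsilon^2$ | $T+O(1)$ | present |
| This paper | $\le V/\varepsilon^2$ | $T+O(1)$ | none |

The constant $V$ is essentially the relative variance of a total cross section and depends on neither $B$ nor $P$. Like a grid, our method also has a one-off convolution cost that is independent of $\varepsilon$.

Several ingredients are known. Integrating out part of a random sample is conditional Monte Carlo, which L'Ecuyer, Puchhammer and Ben Abdellah used to estimate densities at the rate $N^{-1/2}$ [8]. Heinrich and Sindambiwe studied the complexity of parameter-dependent integrals [9]. Boosts are integrated out in the matrix element method [10], and lepton angles in DYTurbo [11]. Boost invariance also underlies analytic rapidity distributions [12]. Our algorithm uses summed-area tables [13] and a two-level correction [14]. To our knowledge, the resulting treatment of subtracted fiducial cross sections and the cost bounds in the table are new.

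Section 2 defines the method, and section 3 compares its variance with that of ordinary histograms. Section 4 treats the slicing cutoff and large weights. Section 5 gives the algorithm for many PDFs, and section 6 extends the method to the decay angles in $W$ and $Z$ production. We conclude in section 7. Appendix A checks the one integrability condition that we need.

## 2 Events integrated over boosts and rescalings

### 2.1 Symmetries of a fixed-order calculation

Let $\sqrt S$ be the collider energy, let $\xi_{a,b}$ be the incoming momentum fractions, and write $k^\pm=k^0\pm k^3$. For $\gamma=(\gamma_1,\gamma_2)\in\mathbb R^2$, transform all momenta as

$$k^\pm\to e^{\gamma_1\pm\gamma_2}k^\pm,\qquad k_T\to e^{\gamma_1}k_T. \tag{1}$$

This multiplies $\xi_{a,b}$ by $e^{\gamma_1\pm\gamma_2}$. Each phase-space point is the image, under exactly one $\gamma$, of a point with $\hat s=1\,{\rm GeV}^2$ and zero partonic rapidity. We call that point its *shape* $s$. The shape also carries any convolution variables and an index for the part of the calculation, such as double real or below-cut. The measure is $d\xi_a\,d\xi_b=2\xi_a\xi_b\,d\gamma_1d\gamma_2$.

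The integrand is a finite sum of *terms*: the event, its counter-events and the end-point subtractions of plus distributions. We split the terms by a channel index $c$, which fixes the incoming flavours $i,j$, the power $\nu_c$ of $\alpha_s$ and the electroweak structure. We require three properties.

**(a) Weights.** Before cuts, each term has the form

$$w(s)\,e^{-2\gamma_1}\alpha_s^{\nu_c}(\mu)\,H_c(Q)\,F_i(\xi_a,\mu)F_j(\xi_b,\mu), \tag{2}$$

where $F=\xi f$, extended by zero for $\xi\ge1$. The scale $Q$ is boost invariant and proportional to $e^{\gamma_1}$, $\mu$ is a fixed multiple of $Q$, and $H_c$ is a known function. Each term has its own $Q$ and $\xi_{a,b}$.

**(b) Cuts.** Each cut is either invariant under (1), or bounds a rapidity or a boost-invariant scale.

**(c) Observables.** Events are binned in $g=(u,v)$, where $u$ is the logarithm of a boost-invariant scale and $v$ is a rapidity. Examples are the mass and rapidity of a lepton pair, or the $p_T$ and rapidity of a lepton or jet. A single-differential histogram has strips as its bins.

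**Validity at NNLO.** For massless QCD amplitudes, (a) follows from Lorentz invariance and dimensional analysis. An $s$-channel $W$ or $Z/\gamma^*$ propagator goes into $H_c(Q)$. The dipole mappings [15] commute with (1), and the dipole terms scale like the amplitudes that they subtract. The slicing variable of ref. [1],

$$\tau=\frac1Q\sum_{\text{partons}}\min\left(e^{-Y}k^+,\,e^{Y}k^-\right), \tag{3}$$

is invariant, where $Q$ and $Y$ are the mass and rapidity of the colourless system. At fixed $\tau_{\rm cut}$ and $\mu/Q$, the hard, beam and soft functions therefore also give terms of the form (2).

**Massive particles.** If other masses are present, we move $\gamma_1$ into the shape and use only the boost. Then $g=v$, and everything below holds with one integration variable in place of two.

### 2.2 One event as a full distribution

The observables of term $k$ are $g=\gamma+o_k(s)$, with an offset that depends only on the shape. We change variables from $\gamma$ to $g$ *separately in each term*. Then

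$$\xi_a\sqrt S=e^{u+v+t_1},\qquad \xi_b\sqrt S=e^{u-v+t_2},\qquad Q=e^{u+t_3}, \tag{4}$$

where the label $t=t_k(s)\in\mathbb R^3$ does not depend on $g$. All dependence on the PDF member $p$ is contained in the *profile*

$$\Phi_{pc}(g,t)=e^{-2u}\alpha_s^{\nu_c}(\mu)\,H_c(Q)\,F_i^{(p)}(\xi_a,\mu)F_j^{(p)}(\xi_b,\mu). \tag{5}$$

Invariant cuts and constant factors are absorbed into the weight $w_k(s)$. The other cuts restrict $g$ to a rectangle $R_k(s)$. For example, a lepton $p_T$ cut is a lower limit on $u$, and a lepton rapidity cut is an interval in $v$. Detector gaps or several jets give finite unions of rectangles, which we split into separate terms.

We draw $s$ with density $q(s)$ and define

$$\hat D(g)=\frac1{q(s)}\sum_k w_k(s)\,\Phi_{c_k}(g,t_k)\,\mathbf 1[g\in R_k],\qquad Z_b=\int_b\hat D(g)\,dg, \tag{6}$$

suppressing $p$. One evaluation of the matrix elements supplies $Z_b$ for every bin $b$.

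We work in a compact window of $g$. We assume that the cuts confine the labels of contributing terms to a bounded box, on which the profiles are Lipschitz. LHAPDF interpolants [16] have this property away from flavour thresholds. At fixed $s$, each term is then absolutely integrable in $g$, which justifies the change of variables. Hence $\mathbb E Z_b=\sigma_b$, the same cross section that the conventional calculation estimates.

## 3 Integration performance and Monte Carlo uncertainties

Let $D(g)$ be the true distribution and $\sigma$ its integral over the window. Fix a probability density $\rho(g)$, bounded above and away from zero, and put $\rho_b=\int_b\rho$. We measure the error of a histogram by

$$\varepsilon^2=\frac1{\sigma^2}\sum_b\frac{\mathrm{Var}(\text{estimate of }\sigma_b)}{\rho_b}. \tag{7}$$

For $\rho=D/\sigma$, this is the squared relative error of the bins, averaged with their cross sections as weights.

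### 3.1 Comparison with ordinary histograms

A conventional calculation draws $(s,\gamma)$ from a density $q(s,\gamma)$. It assigns to bin $b$ the weight $X_b=I_b(s,\gamma)/q(s,\gamma)$, where $I_b$ is the sum of the terms that pass the cuts and fall in $b$. If $q(s)$ is the marginal density, then $Z_b=\mathbb E[X_b\mid s]$.

Let $\pi_b(s)$ be the probability that $X_b\ne0$ at fixed shape. For $X_b$ of finite variance, define its weighted mean $\bar\pi_b=\mathbb E[\pi_bX_b^2]/\mathbb E[X_b^2]\le1$.

**Result 1.** *For every conventional sampling density and every bin,*

$$\mathrm{Var}\,Z_b\le\bar\pi_b\,\mathrm{Var}\,X_b. \tag{8}$$

*Proof.* Apply the Cauchy–Schwarz inequality to $X_b=X_b\mathbf 1[X_b\neq0]$ at fixed $s$. This gives $Z_b^2\le\pi_b(s)\,\mathbb E[X_b^2\mid s]$. Averaging over $s$,
$$\mathrm{Var}\,Z_b\le\bar\pi_b\,\mathbb EX_b^2-\sigma_b^2\le\bar\pi_b\,(\mathbb EX_b^2-\sigma_b^2).\qquad\square$$

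A conventional point reaches at most $m$ bins, where $m$ is the number of distinct offsets $o_k$. For observables of the colourless system, $m\le5$ in the dipole-subtracted double-real contribution, because only the four initial–initial dipoles move that system. The other contributions have $m=1$.

As an illustration, suppose that the boost is sampled uniformly over eight units of rapidity and that the bins have width $0.1$. Then (8) guarantees a variance reduction of at least 16 for the double-real part and at least 80 for the others.

Better importance sampling cannot close this gap. Define $A=\sum_b\int|I_b|\,ds\,d\gamma\ge\sigma$.

**Result 2.** *Take $\rho=D/\sigma$. For $N$ independent conventional points drawn from any density,*

$$N\varepsilon^2\ge\frac{A^2}{m\,\sigma^2\max_b\rho_b}-1. \tag{9}$$

*For $B$ bins of equal cross section, the right-hand side is at least $B/m-1$.*

*Proof.* At most $m$ of the $I_b$ are non-zero at any point, so $\sum_bI_b^2\ge(\sum_b|I_b|)^2/m$. Since $\int q=1$, the Cauchy–Schwarz inequality gives

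$$\sum_b\frac{\mathbb EX_b^2}{\rho_b}\ge\frac1{m\max_b\rho_b}\int\frac{(\sum_b|I_b|)^2}{q}\ge\frac{A^2}{m\max_b\rho_b}.$$

Subtract $\sum_b\sigma_b^2/\rho_b=\sigma^2$ and divide by $\sigma^2$. $\square$

With counter-events, the growth is faster than linear. At almost every point, an initial–initial dipole has a different rapidity from the real event and from the other dipoles. It therefore occupies its own bin once the bins are fine enough. Its weight alone is not integrable, so Fatou's lemma gives $A\to\infty$ as the bins shrink.

Result 2 also applies to grids and stored events, which are filled from the same points. It does not cover stratified or quasi-random points. Ref. [1] found no clear gain from the latter.

### 3.2 Uncertainties independent of the binning

Draw one point $g$ from $\rho$, independently of $s$, and set

$$U=\hat D(g)/\rho(g). \tag{10}$$

This is an ordinary one-point Monte Carlo weight for the *total* cross section in the window. Its only unusual feature is that each counter-event has been boosted and rescaled to have the same $g$ as the real event.

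**Cancellation of singular weights.** The individual $w_k$ are not integrable, so a bound on the variance must keep track of their cancellation. Denote a term by $[x]$, with $x=(c,t,R)$. For two terms in the same channel, define

$$d(x,x')=|t-t'|^{1/2}+\rho(R\triangle R')^{1/2}, \tag{11}$$

where $\rho(R\triangle R')$ is the probability of the symmetric difference of the rectangles. Regroup the terms of a shape into single terms and pairs, and define

$$\sum_kw_k[x_k]=\sum_ja_j[x_j]+\sum_la'_l\big([x'_l]-[x''_l]\big),\qquad \Lambda(s)=\sum_j|a_j|+\sum_l|a'_l|\,d(x'_l,x''_l). \tag{12}$$

Any regrouping may be used. Our integrability condition is

$$K=\int\frac{\Lambda(s)^2}{q(s)}\,ds<\infty. \tag{13}$$

It refers to neither the bins nor the PDFs. Appendix A derives it for $W$, $Z$ and $H$ production at NNLO from the standard soft and collinear behaviour. For other calculations it is a hypothesis.

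Finally, let $\|\Phi\|$ be the smallest number such that, for all $c,g,t,t'$,

$$|\Phi_c(g,t)|\le\|\Phi\|\rho(g),\qquad|\Phi_c(g,t)-\Phi_c(g,t')|\le\|\Phi\|\rho(g)\,|t-t'|^{1/2}. \tag{14}$$

**Result 3.** *If (13) holds, then $\mathbb E\hat D(g)=D(g)$ for almost every $g$. For every binning, the average of $Z_b$ over $N$ independent shapes satisfies*

$$N\varepsilon^2\sigma^2\le\int\frac{\mathrm{Var}\,\hat D(g)}{\rho(g)}\,dg\le\mathrm{Var}\,U\le K\|\Phi\|^2. \tag{15}$$

*Proof.* Write $\|h\|_\rho^2=\int h^2/\rho$ and $h_x(g)=\Phi_c(g,t)\mathbf 1_R(g)$. By (14), $\|h_x\|_\rho\le\|\Phi\|$. For a pair,

$$h_x-h_{x'}=\big(\Phi_c(g,t)-\Phi_c(g,t')\big)\mathbf 1_R+\Phi_c(g,t')\,(\mathbf 1_R-\mathbf 1_{R'}),$$

so $\|h_x-h_{x'}\|_\rho\le\|\Phi\|\,d(x,x')$. The triangle inequality applied to (12) gives $\|\hat D\|_\rho\le\|\Phi\|\Lambda/q$. Therefore

$$\mathbb EU^2=\mathbb E\|\hat D\|_\rho^2\le K\|\Phi\|^2, \tag{16}$$

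which proves the last inequality in (15). It also allows Fubini's theorem, so $\int_b\mathbb E\hat D=\sigma_b$ for every rectangle $b$. Hence $\mathbb E\hat D=D$ almost everywhere.

Next, $\|D\|_\rho^2\ge\sigma^2$ by Cauchy–Schwarz, so
$$\int\frac{\mathrm{Var}\,\hat D}{\rho}=\mathbb EU^2-\|D\|_\rho^2\le\mathrm{Var}\,U.$$
A further application of Cauchy–Schwarz gives
$$\frac{(Z_b-\sigma_b)^2}{\rho_b}\le\int_b\frac{(\hat D-D)^2}{\rho}.$$
Summing over $b$ and averaging over $s$ proves the first inequality. $\square$

**Summary.** The whole histogram, and even the unbinned distribution, is at least as accurate as a total cross section computed from $U$ with the same number of matrix elements. Conversely, any bin errors $e_b$ obey $(\sum_be_b)^2\le\sum_be_b^2/\rho_b$. A histogram of accuracy $\varepsilon$ thus gives the total to accuracy $\varepsilon$, so no method can make the histogram cheaper than the total.

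## 4 Dependence on $\tau_{\rm cut}$

Since $\tau$ is invariant under (1), the cutoff enters only through the weights $w_k$. The cutoff error of every bin is unchanged, and $K$ depends on $\tau_{\rm cut}$ as the variance of a total cross section does.

Differences between cutoffs, and linear extrapolations with fixed coefficients, also change only the weights. Results 1 and 3 therefore apply to the inputs of the differential fit of ref. [1]. That fit was found to fail in rapidity tails because those inputs were too noisy. The projection-to-Born terms of ref. [7] commute with (1) and can be included as further counter-events.

**Large weights.** Ref. [1] also found that rare outliers spoil the error estimate of the double-real contribution. Outliers arise whenever an event and a nearby counter-event fall on opposite sides of a cut or bin edge. The integration over $g$ removes this mechanism for all edges in $u$ and $v$.

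To quantify this, define $\Lambda_1$ and $\|\Phi\|_1$ as in (11)–(14), with every exponent $1/2$ replaced by $1$.

**Result 4.** *Every shape satisfies $\sum_b|Z_b|\le\|\Phi\|_1\,\Lambda_1(s)/q(s)$.*

*Proof.* We have $\int|h_x|\le\|\Phi\|_1$. The decomposition of $h_x-h_{x'}$ used for Result 3 gives
$$\int|h_x-h_{x'}|\le\|\Phi\|_1\big(|t-t'|+\rho(R\triangle R')\big).$$
Insert these bounds in (12) and use $\sum_b|Z_b|\le\int|\hat D|$. $\square$

The remaining sharp edge is the slicing cut. We smooth it by averaging the whole calculation uniformly over cutoffs in $[\tau_{\rm cut}/2,\tau_{\rm cut}]$. The cutoff error is then an average of the sharp-cut errors in that range.

Appendix A shows that $\Lambda_1/q$ is bounded in this case for $W$, $Z$ and $H$ production with a suitable $q$. The $Z_b$ are then bounded random variables. Their plain average obeys the central limit theorem and Bernstein's inequality without any removal of outliers.

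## 5 PDF uncertainties at constant cost per event

Evaluating (6) directly for every bin and member would cost of order $BP$ per event. We avoid this in three steps.

**Interpolation.** Choose meshes in $u$ and $v$ that refine the bins. Place $n+1$ Gauss–Legendre nodes in each $u$ interval, with $n\geq1$. Let $\phi_i(u)$ be the corresponding Lagrange polynomials, each set to zero outside its own interval, and let $\omega_i=\int\phi_i>0$. Define $\phi'_j(v)$ and $\omega'_j$ in the same way. In $t$, use a continuous tensor-product Lagrange basis $\chi_\alpha$ of degree $n$. Set

$$\tilde\Phi_{pc}(g,t)=\sum_{i,j,\alpha}\Phi_{pc}(u_i,v_j,t_\alpha)\,\phi_i(u)\,\phi'_j(v)\,\chi_\alpha(t),\qquad\delta=\max_p\|\Phi_p-\tilde\Phi_p\|. \tag{17}$$

For mesh spacing $\ell$, the residual of a Lipschitz profile has size $O(\ell)$ and Lipschitz constant $O(1)$ in $t$. A function bounded by $a$ with Lipschitz constant $L$ varies by at most $(2aL|t-t'|)^{1/2}$. Hence $\delta=O(\ell^{1/2})$. For profiles with $n+1$ bounded derivatives, the same argument gives $\delta=O(\ell^{n+1/2})$.

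**Filling all bins at once.** For a rectangle $R_k=R_k^u\times R_k^v$, put

$$\theta_{ki}=\frac1{\omega_i}\int_{R_k^u}\phi_i,\qquad\theta'_{kj}=\frac1{\omega'_j}\int_{R_k^v}\phi'_j.$$

Define the PDF-independent table

$$M_{c\alpha ij}=\frac1N\sum_{\rm shapes}\frac1{q(s)}\sum_{k:\,c_k=c}w_k\,\chi_\alpha(t_k)\,\theta_{ki}\,\theta'_{kj}. \tag{18}$$

Let $\tilde D$ and $\tilde Z_b$ denote (6) with $\tilde\Phi$ in place of $\Phi$. The sample average of $\tilde Z_{pb}$ is exactly

$$\sum_{(i,j)\in b}\omega_i\,\omega'_j\sum_{c,\alpha}M_{c\alpha ij}\,\Phi_{pc}(u_i,v_j,t_\alpha). \tag{19}$$

A single term contributes to many entries of $M$. However, $\theta_{ki}=1$ on mesh intervals inside $R_k^u$ and $\theta_{ki}=0$ on those outside it. At most two intervals are neither. The difference $\theta_{ki}-\theta_{k,i-1}$ therefore has at most $2(n+2)$ non-zero entries, and the same holds in $v$.

We accumulate the product of these two differences, and recover $M$ by cumulative sums in $i$ and $j$ at the end of the run. Each term needs at most $4(n+2)^2(n+1)^3$ updates, whatever the number of bins. With boosts alone the count is $2(n+2)(n+1)^3$. For cubic interpolation this is 640, compared with 64 for an ordinary grid.

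**Removing the interpolation bias.** Select each shape independently with probability $1/P$. For a selected shape, draw one $g$ from $\rho$ and record, for every member,

$$C_{pb}=P\,\mathbf 1[g\in b]\,\frac{\hat D_p(g)-\tilde D_p(g)}{\rho(g)}. \tag{20}$$

Otherwise set $C_{pb}=0$. The final estimate is the sample average of $\tilde Z_{pb}+C_{pb}$.

**Result 5.** *Under (13), this estimate is unbiased for every bin and every member, and its error satisfies*

$$N\varepsilon^2\sigma^2\le\mathrm{Var}\,U+\frac{PK\delta^2}{\min_b\rho_b}. \tag{21}$$

*The expected run time is $N\,(T+O(1))+O(P|M|)$. Here $|M|$ is the size of the table, and the $O(1)$ term is independent of $B$ and $P$.*

*Proof.* By construction, $\mathbb E[C_{pb}\mid s]=Z_{pb}-\tilde Z_{pb}$. The conditional mean of $\tilde Z_{pb}+C_{pb}$ is therefore $Z_{pb}$, which proves unbiasedness. The law of total variance gives

$$\mathrm{Var}(\tilde Z_{pb}+C_{pb})\le\mathrm{Var}\,Z_{pb}+\mathbb EC_{pb}^2.$$

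Applying (16) to the profile $\Phi_p-\tilde\Phi_p$,

$$\sum_b\mathbb EC_{pb}^2=P\,\mathbb E\|\hat D_p-\tilde D_p\|_\rho^2\le PK\delta^2.$$

Together with Result 3, this proves (21).

Filling the table costs $O(1)$ per shape. The correction costs $O(P)$, but is computed with probability $1/P$. The cumulative sums and the convolutions (19) cost $O(P|M|)$ once. $\square$

Choose the mesh so that the last term in (21) is at most $\mathrm{Var}\,U$. For bins of comparable cross section this requires $\delta=O((PB)^{-1/2})$. The table size is then polynomial in $PB$ and independent of $\varepsilon$. This establishes the last row of the table in section 1, with $V=2\,\mathrm{Var}\,U/\sigma^2$. A finer mesh brings the factor 2 arbitrarily close to 1.

**PDF differences.** The estimators are linear in the profile. In particular, the bound $K\|\Phi\|^2$ in (15) becomes $K\|\Phi_p-\Phi_0\|^2$ for the difference between member $p$ and the central member. The benefit of correlating PDF members, observed in ref. [1], is therefore retained for any binning.

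## 6 Decay distributions in $W$ and $Z$ production

For a narrow resonance, the rescaling explores only a small range of lepton transverse momenta. The gain for these distributions increases if the decay is integrated out as well.

Each term is the contraction of a hadronic tensor with a decay tensor. In the Collins–Soper frame [17] of that term, the hadronic tensor has nine real components, none of which depends on the decay direction $\Omega$. We include the component in the index $c$ and denote the corresponding angular function by $L_c(\Omega)$.

Take $g=(\ln Q,Y)$, so that $t_3=0$, and put $r=q_T/Q$. Up to a rotation about the beam, the lepton momenta are fixed by $(u,v,r,\Omega)$. Let $\Theta_b$ be any azimuthally symmetric selection of the leptons, including the cuts and the bin. Integrating over $\gamma$ and $\Omega$ gives

$$Z_b=\frac1{q(s)}\sum_kw_k\,\Psi_{bc_k}(t_{1k},t_{2k},r_k), \tag{22}$$

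$$\Psi_{bc}(t_1,t_2,r)=\int du\,dv\,d\Omega\;\Phi_c(u,v,t_1,t_2)\,L_c(\Omega)\,\Theta_b(u,v,r,\Omega). \tag{23}$$

This is again a conditional mean of the conventional weight. Result 1 thus holds for every such observable, with $\pi_b$ now including the probability that the decay lands in the bin.

The shape describes only the QCD radiation and has five dimensions in the double-real contribution. The PDFs, the collider energy, the cuts and the observable enter only through $\Psi$, which requires no further QCD matrix elements. The same construction applies to the Drell–Yan-type contributions to $WH$ and $ZH$ production, with $\Omega$ replaced by the full decay phase space and $L_c$ depending also on $Q$.

Contributions with massive quark loops must be treated with boosts alone. We claim the run time of Result 5 only for the cuts and observables of section 2.

## 7 Conclusions

Correlated sampling in MCFM-9.0 shares each matrix element among PDFs, scales and cutoffs. We have shown that it can also be shared among all bins of a distribution in a rapidity and, for massless QCD amplitudes, a mass scale. At fixed $B$ and $P$ and high accuracy, the leading cost falls from $BP/\varepsilon^2$ for direct correlated sampling, or $B/\varepsilon^2$ for grids, to $1/\varepsilon^2$. No interpolation bias is introduced.

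The result has four limitations:

- Observables that are invariant under the transformations used, such as azimuthal differences, do not gain the factor $B$.
- The errors of different bins are correlated, so the gain in each bin does not carry over to their sum.
- The systematic cutoff error is unchanged.
- The table is more expensive to fill than an ordinary grid. The gain in run time will be closest to the gain in variance when the matrix elements dominate, and it has yet to be measured.

## A Integrability of the subtracted weights

We consider $W$, $Z$ or $H$ production at fixed $\tau_{\rm cut}>0$, with unrestricted dipoles and with cuts and observables built from the decay products. We use the standard soft and collinear expansions of tree amplitudes, and the fact that the dipoles reproduce their leading terms point by point [15]. The window and $\xi_{a,b}\le1$ bound $\hat s/Q^2$. Constants below may depend on $\tau_{\rm cut}$ and on the cuts.

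**Double-real emission.** Equation (3) implies $\tau\le\sum k_T/Q$. If both partons have vanishing transverse momentum, so does the parton of every mapped configuration. All terms then fail the slicing cut, so only single-unresolved limits need to be considered.

Divide the phase space into sectors with one soft and one collinear limit each [18]. Let $E$ be the energy fraction of the unresolved parton, let $y=1-\cos\theta$ measure its angle to the collinear partner, and let $\zeta$ denote the other variables. Use $ds=dE\,dy\,d\zeta$.

Let $k=0$ be the real event. Let $\Delta_k$ bound the displacement from it of the label, the rectangle edges and the value of $\tau$ of dipole $k$. The singular dipoles are of two kinds:

$$\begin{aligned}
\text{collinear singular:}\quad&|w_k|\lesssim\frac1{Ey},&&\Delta_k\sim E\sqrt y,\\
\text{only soft singular:}\quad&|w_k|\lesssim\frac1E,&&\Delta_k\sim E.
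\end{aligned} \tag{24}$$

Here $w_k$ excludes the slicing cut, which we write as $\vartheta_k$.

Pair a singular dipole with the real event wherever $\Delta_k$ is below a small fixed constant. Its mapped configuration is then resolved whenever it or the real event passes the cut. Every other dipole has bounded $\vartheta_kw_k$ and is kept as a single term.

In each channel, the sum of $Ey\,w_k$ over the real event and the paired dipoles vanishes at $E=0$ and at $y=0$. Expanding in $E$ and $\sqrt y$ gives $|\sum_kw_k|\lesssim y^{-1/2}$. We regroup these terms as

$$\sum_k\vartheta_kw_k[x_k]=\vartheta_0\Big(\sum_kw_k\Big)[x_0]+\vartheta_0\sum_kw_k\big([x_k]-[x_0]\big)+\sum_k(\vartheta_k-\vartheta_0)\,w_k[x_k]. \tag{25}$$

Since $d(x_k,x_0)\lesssim\Delta_k^{1/2}$, the first two pieces contribute at most a multiple of $E^{-1/2}y^{-3/4}$ to $\Lambda$.

The third piece is non-zero only if $|\tau_0-\tau_{\rm cut}|\lesssim\Delta_k$. The variable $\tau$ has a bounded density on the resolved phase space, so this set has measure $O(\Delta_k)$ in $\zeta$. Its contribution to $\int\Lambda^2d\zeta$ is thus at most a multiple of $\sum_kw_k^2\Delta_k\lesssim E^{-1}y^{-3/2}$.

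Choosing $q\propto E^{-1/2}y^{-3/4}$, both contributions give

$$K\lesssim\int dE\,dy\;E^{-1/2}y^{-3/4}<\infty. \tag{26}$$

For the smoothed cut of section 4, $|\vartheta_k-\vartheta_0|\lesssim\Delta_k$. Equations (24) and (25) then give
$$\Lambda_1\lesssim y^{-1/2}+\sum_k|w_k|\Delta_k\lesssim y^{-1/2},$$
so $\Lambda_1/q$ is bounded.

**Virtual and below-cut contributions.** The renormalized, infrared-subtracted amplitudes are bounded on the resolved phase space. The remaining singularities are plus distributions and integrable logarithms.

A distribution $[\ln^j(1-z)/(1-z)]_+$ produces a pair of terms with equal rectangles, whose labels differ by $|\ln z|$. Near $z=1$ it therefore gives $\Lambda\lesssim|\ln(1-z)|^j(1-z)^{-1/2}$.

A product of plus distributions in $z_a$ and $z_b$ produces four terms. We pair them along whichever variable is closer to 1. Up to logarithms,

$$\Lambda\lesssim\frac{\min(1-z_a,1-z_b)^{1/2}}{(1-z_a)(1-z_b)}\le\big[(1-z_a)(1-z_b)\big]^{-3/4}. \tag{27}$$

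These bounds are integrable, and taking $q$ proportional to them gives $K<\infty$. On a bounded box $\Lambda_1\lesssim\Lambda$, so $\Lambda_1/q$ is bounded as well.
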